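\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Effective phase description of stochastic oscillations in any dimension:\\
exact models and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective phase models of a stochastic oscillator are built either on its
invariant density or on its first passage times. We find their discrepancy
exactly, in any dimension and at any noise strength, and obtain all scalar
Langevin models that reproduce both. The best uniformly distributed phase
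misses the phase resetting curve by at most a fraction $\CV$ of a cycle, where
$\CV$ is the coefficient of variation of the period. For coherent oscillators
that forget their amplitude, we prove that the stochastic asymptotic phase
exists and that it deviates from the first passage phase only at third order in
the period fluctuations. The first bound has the optimal constant, and the
second the optimal order.
\end{abstract}

\maketitle

\section{General introduction}

The phase of a limit cycle oscillator serves several purposes at once. It is
uniformly distributed, it predicts the timing of later cycles, and it tells how
a stimulus shifts the observed signal~\cite{PRK}. In the presence of noise each
of these properties leads to a different variable. Noise may even be the cause
of the oscillation, so the differences cannot in general be found by expanding
around a deterministic cycle.

Schwabedal and Pikovsky~\cite{SP10a,SP10} compared two such variables for scalar
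Langevin equations. Their current model has the correct density, while their
first passage model has the correct phase resetting curve. They attributed the
discrepancy to reversals of the phase, examined it for weak noise, and left
higher dimensions open. The first passage phase was later extended as the
mean-return-time phase~\cite{SP13}. Cao, Lindner and Thomas~\cite{CLT} proved
its existence for planar systems with nondegenerate noise and discussed higher
dimensions. Its return times and diffusion constant were studied
in~\cite{Holz,PLT24}. The most general scalar reduction so far is that of
Houzelstein et al.~\cite{Houz}, who average drift and noise over isochrons. Such
averaging preserves the density~\cite{Gyongy}, but for a general phase variable
it does not preserve passage times.

A third variable is the asymptotic phase of Thomas and Lindner~\cite{TL}, the
argument of a slowly decaying eigenfunction of the backward operator. The
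existence of this mode is taken as an assumption, and slow transverse modes can
be mistaken for it~\cite{Comment}. An exact differential relation between the
asymptotic and the first passage phase is known~\cite{PLT22}, but it contains
the unknown eigenfunction. The eigenvalue has been approximated for weak
noise~\cite{Zheng} and for renewal processes~\cite{Pietras}. We are not aware of
a bound on the distance between any two of the three phases that holds at finite
noise.

The aim of this paper is to give such bounds, in terms of the regularity of the
cycles. The next section introduces the oscillators and their first passage
phase. In Section~\ref{sec:model} we find the discrepancy exactly and construct
all scalar models that have both the correct density and the correct passage
times. Section~\ref{sec:bound} gives the sharp bound on the discrepancy. In
Section~\ref{sec:asym} we prove existence of the asymptotic phase for coherent
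oscillators and bound its distance from the first passage phase.
Section~\ref{sec:prc} applies these results to phase resetting.

\section{Stochastic oscillators and their effective description}
\label{sec:setup}

Our oscillator is a strong Markov process $X_t$ with continuous paths in a
complete separable metric space. A \textit{protophase} is a continuous function
$\theta(x)$ defined modulo $2\pi$, and $\theta_t$ is its unwrapped value along a
path. We write $\E_x$ for averages over paths starting at $x$, and
$\mean{\cdot}$ for stationary averages. Three assumptions are made throughout.
\begin{itemize}
\item[(A1)] The law of $X_t$ converges to a stationary law in total variation,
exponentially fast and uniformly in $x$.
\item[(A2)] $\E_x\sup_{t\le1}|\theta_t-\theta_0|^2$ is bounded in $x$, and
$\E_x(\theta_t-\theta_0)$ is continuous in $x$ for each $t$.
\item[(A3)] The mean frequency $\w=\mean{\theta_1-\theta_0}$ is positive.
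\end{itemize}
We put $T=2\pi/\w$ and $J=1/T$. Assumptions (A1) and (A2) hold for smooth
Langevin equations on a compact manifold whenever Doeblin's minorization
condition does. The noise may be strong or degenerate, and no limit cycle is
needed.

The \textit{scalar oscillators} of~\cite{SP10} are the Stratonovich equations
\begin{equation}
\dot\theta=h(\theta)+g(\theta)\xi(t),\qquad
\mean{\xi(t)\xi(t')}=2\delta(t-t'),
\label{scalar}
\end{equation}
with smooth periodic $h$ and $g>0$. Their probability density $P$ and first
passage density $R$ are positive and obey
\begin{equation}
J=hP-g(gP)',\qquad J=hR+g(gR)'.
\label{PR}
\end{equation}
The current model is $\dot\theta=H=J/P$, and the first passage model is
$\dot\theta=N=J/R$. An ideal effective model would reproduce the four
quantities $\w$, $P$, $R$ and the diffusion constant
$D=\lim_{t\to\infty}\Var(\theta_t-\theta_0)/2t$.

We construct the first passage phase by the standard corrector argument. Let
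$u_t(x)=\E_x(\theta_t-\theta_0)-\w t$. For $s\le1$ the functions $u_s$ are
uniformly bounded and have zero stationary mean. The Markov property gives
$u_{t+s}(x)=u_t(x)+\E_xu_s(X_t)$. By (A1), $u_t$ therefore converges uniformly to
a bounded continuous function $u$. Letting $s\to\infty$ in the same relation
gives $u(x)=u_t(x)+\E_xu(X_t)$. Hence the \textit{first passage phase}
$\Psi=\theta+u$ satisfies
\begin{equation}
\Psi_t=\Psi_0+\w t+M_t,
\label{mart}
\end{equation}
where $M$ is a continuous martingale. By (A1), this property determines the
bounded function $u$ up to a constant. The quadratic variation $[M]$ satisfies
$\sup_x\E_x[M]_1<\infty$ by (A2). Since $u$ is bounded, $D=\mean{[M]_1}/2$
(cf.~\cite{PLT24}). For a scalar oscillator, the second equation in (\ref{PR})
says that $\Psi=2\pi\int^\theta R$.

Let $\tau_a$ be the first time at which $\Psi$ has advanced by $a>0$. Stopping
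(\ref{mart}) at $\min(\tau_a,t)$ gives $\E_x\tau_a\le a/\w$. Then
$\E_x[M]_{\tau_a}\le(\E_x\tau_a+1)\sup_y\E_y[M]_1$ is finite, and optional
stopping yields
\begin{equation}
\w\tau_a=a-M_{\tau_a},\qquad \E_x\tau_a=\frac a\w,\qquad
\Var_x\tau_a=\frac{\E_x[M]_{\tau_a}}{\w^2}.
\label{tau}
\end{equation}
The level sets of $\Psi$ are thus the isochrons of~\cite{SP13,CLT}. By the
ergodic theorem and (A1), $[M]_t/t\to2D$ and $\tau_{2\pi n}/n\to T$ almost surely
from every starting point. In a stationary sequence of returns to an isochron,
$[M]$ therefore gains $2DT$ per cycle on average. By (\ref{tau}), the squared
coefficient of variation of the cycle time is
\begin{equation}
\CV^2=\frac{2DT}{\w^2T^2}=\frac{D}{\pi\w}.
\label{CV}
\end{equation}
We use $D/\pi\w$ as the definition of $\CV^2$ in all cases.

\section{Backlog model of effective phase dynamics}
\label{sec:model}

Take the process stationary on the whole time axis. As in~\cite{SP10}, consider
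the envelope $\hat\theta_t=\sup_{s\le t}\theta_s$, which is finite because
$\w>0$. Let $P$ and $R$ be the laws of $\theta_t$ and $\hat\theta_t$ modulo
$2\pi$. The envelope lies in $[\alpha,\beta)$ between the first passages through
$\alpha$ and $\beta$, so $T\,R[\alpha,\beta)$ is the mean time between these
passages.

We begin with the envelope $\hat\Psi$ of the first passage phase. The lag
$Y=\hat\Psi-\Psi\ge0$ is stationary and obeys $dY=d\hat\Psi-\w\,dt-dM$, where
$\hat\Psi$ grows only when $Y=0$. Choose $f$ with $f'(y)=n(1-e^{-y/n})$. Since
$f'(0)=0$, It\^o's formula gives
\[
f(Y_1)-f(Y_0)=-\int_0^1f'(Y)\,(\w\,dt+dM)+\frac12\int_0^1f''(Y)\,d[M].
\]
The right side is integrable. The left side is then an integrable difference of
two variables with the same law, so its mean is zero. Monotone convergence as
$n\to\infty$ yields
\begin{equation}
\mean{\hat\Psi-\Psi}=\frac D\w .
\label{lag}
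\end{equation}
This is a continuous version of Kingman's argument for queues~\cite{Kingman}.
Next, for smooth periodic $F$ we have the Az\'ema--Yor identity~\cite{AY}
\[
d\big[F(\hat\Psi)-F'(\hat\Psi)Y\big]=F'(\hat\Psi)\,(\w\,dt+dM).
\]
The bracket is stationary and integrable, so $\mean{F'(\hat\Psi)}=0$. Thus
$\hat\Psi$ is uniformly distributed. In particular, for a scalar oscillator the
law of $\hat\theta$ has the density $R$ of (\ref{PR}).

Now let $\theta$ be any protophase. Its mean lag is finite by (\ref{lag}),
because $\theta-\Psi$ is bounded. We define the \textit{backlog}
\begin{equation}
B(\alpha)=\big\langle\#\{k\in\mathbb Z:\ \theta_t<\alpha+2\pi k\le\hat\theta_t\}
\big\rangle\ge0 .
\end{equation}
Then $TB(\alpha)$ is the mean time per cycle spent behind the section $\alpha$
after it was first passed. When $\alpha$ is raised to $\beta\le\alpha+2\pi$, the
count gains one if $\theta_t\in[\alpha,\beta)$ modulo $2\pi$, and loses one if
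$\hat\theta_t\in[\alpha,\beta)$ modulo $2\pi$. Therefore
\begin{equation}
P[\alpha,\beta)-R[\alpha,\beta)=B(\beta)-B(\alpha),\qquad
\int_0^{2\pi}B=\mean{\hat\theta-\theta}.
\label{backlog}
\end{equation}
For densities this reads $P-R=B'$, or $1/H-1/N=TB'$. It is the exact connection
between the discrepancy of the two models and the reversals of the phase. It
also shows how to merge the models.

\medskip\noindent\textbf{Result 1.} \textit{Suppose that $P$ and $R$ have smooth
positive densities. The scalar models (\ref{scalar}) that have the same $\w$,
$P$ and $R$ as the oscillator are exactly}
\begin{equation}
g^2=\frac{J\,(B+b)}{PR},\qquad h=\frac{J+g(gP)'}{P},\qquad b>-\min B,
\label{model}
\end{equation}
\textit{with $b$ constant. Their diffusion constant is}
\begin{equation}
D_b=2\pi\w\Big(b+\int_0^{2\pi}RB\Big).
\label{Db}
\end{equation}
\textit{Hence a scalar model reproducing $\w$, $P$, $R$ and $D$ exists if and
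only if $D>2\pi\w(\int RB-\min B)$, and it is then unique.}
\medskip

To prove this, multiply the second equation in (\ref{PR}) by $P$ and the first
by $R$, and subtract. This gives
\begin{equation}
J(P-R)=(g^2PR)'.
\label{wronski}
\end{equation}
Comparison with (\ref{backlog}) forces the form of $g$, and the first equation in
(\ref{PR}) forces that of $h$. Conversely, (\ref{model}) implies the first
equation in (\ref{PR}) as well as (\ref{wronski}), and hence the second equation.
The model then has invariant density $P$, flux $J$ and first passage phase
$2\pi\int^\theta R$, so its envelope has density $R$. Its diffusion constant is
$\mean{[M]_1}/2=(2\pi)^2\int g^2R^2P$, an expression equivalent to that
of~\cite{Reimann}. Inserting (\ref{model}) gives (\ref{Db}).

If the oscillator is itself scalar, (\ref{lag}) reads $D=2\pi\w\int RB$, so that
$b=0$ and $B=g^2PR/J$. The two velocities $H$ and $N$, together with $D$, thus
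determine $h$ and $g$. By (\ref{wronski}) and (\ref{PR}), the velocities coincide
precisely when $h/g$ is constant.

If the protophase is $\Psi$, in any dimension, then $R=1/2\pi$ and (\ref{lag})
shows that $D_0=D$. Provided $B>0$, the model with $b=0$ reproduces all four
quantities. It has constant It\^o drift $\w$ and agrees with the reduction
of~\cite{Houz} for this phase. For other protophases the two constructions
differ. For example, if noise acts only on other variables, $\theta_t$ is
differentiable and averaging the drift and noise returns the deterministic
current model. That model has the wrong passage times unless $B$ is constant,
whereas (\ref{model}) has the correct ones.

\section{Discrepancy of current and first passage phase}
\label{sec:bound}

We now ask how close a uniformly distributed phase can be to $\Psi$. By a phase
we mean any function $\varphi$ for which $\varphi-\Psi$ is bounded and
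measurable, so that its level sets need not be isochrons. In this section $P$ and
$B$ refer to the protophase $\Psi$. We write $\osc=\sup-\inf$ and define the
discrepancy
\[
\Delta=\sup_{\text{arcs }I}\Big|P(I)-\frac{|I|}{2\pi}\Big|\le1 .
\]
For a scalar oscillator, $\Delta$ is the largest difference between the weights
that the two densities in (\ref{PR}) give to an arc.

\medskip\noindent\textbf{Result 2.} \textit{Every oscillator satisfies}
\begin{equation}
\Delta\le\CV .
\label{main2}
\end{equation}
\textit{Every uniformly distributed phase has
$\osc(\varphi-\Psi)\ge2\pi\Delta$. If $P$ has no atoms, equality holds for the
current phase $\varphi=\Psi+2\pi B(\Psi)$. For each $a\in(0,1]$ there are scalar
oscillators with both $\Delta$ and $\CV$ arbitrarily close to $a$.}
\medskip

Since $R$ is uniform, (\ref{backlog}) gives $\Delta=\osc B$. It also shows that
$B$ cannot decrease faster than with slope $1/2\pi$. Fix $\alpha$ and put
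$p=B(\alpha)-\inf B\le1$. Then $B(\alpha+s)\ge p-s/2\pi$ for $0\le s\le2\pi p$.
With $B\ge0$ and equations (\ref{CV}), (\ref{lag}) and (\ref{backlog}), we obtain
\[
\pi\,\CV^2=\frac D\w=\int_0^{2\pi}B
\ge\int_0^{2\pi p}\Big(p-\frac s{2\pi}\Big)ds=\pi p^2 .
\]
The supremum over $\alpha$ gives (\ref{main2}).

Next let $\varphi$ be uniformly distributed, with $a_1\le\varphi-\Psi\le a_2$.
If $\Psi\in I$, then $\varphi\in I+[a_1,a_2]$. Hence
$2\pi P(I)\le|I|+a_2-a_1$. Applying this to $I$ and to its complement gives
$a_2-a_1\ge2\pi\Delta$. On the other hand, (\ref{backlog}) shows that the
increments of $\alpha+2\pi B(\alpha)$ are $2\pi P[\alpha,\beta)$. If $P$ has no
atoms, $\Psi+2\pi B(\Psi)$ is therefore uniformly distributed, and its deviation
from $\Psi$ has oscillation $2\pi\Delta$.

For sharpness, take the periodic sawtooth equal to $\max(a-\alpha/2\pi,0)$ on
$[0,2\pi)$. Smooth it with a nonnegative kernel of width $1/n$, multiply by
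$1-1/n$ and add $1/n$. The resulting function $B_n$ is positive, and
$B_n'>-1/2\pi$. Inserting $B_n$, $b=0$, $R=1/2\pi$ and $P=R+B_n'$ in
(\ref{model}) gives a scalar oscillator with $\Delta=\osc B_n\to a$ and
$\CV^2=\pi^{-1}\int B_n\to a^2$. This completes the proof.

For noise-induced oscillations at weak noise, $P$ and $R$ were found
in~\cite{SP10} to concentrate at different points, so that $\Delta\to1$.
Inequality (\ref{main2}) shows that such a complete separation requires cycles at
least as irregular as those of a Poisson process.

\section{Asymptotic properties}
\label{sec:asym}

We turn to the eigenvalue problem
\begin{equation}
\E_xQ(X_t)=e^{\lambda t}Q(x)\quad\text{for all } x \text{ and } t\ge0,
\label{eig}
\end{equation}
with $Q$ bounded and measurable. Two numbers describe the oscillator. With
$\tau=\tau_{2\pi}$, the first is the largest coefficient of variation of one
cycle,
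\[
\eps=\sup_x\sqrt{\Var_x\tau}\,/\,T .
\]
For the second, let $\Sigma$ be the isochron $\Psi=0$ modulo $2\pi$, and let
$Kf(x)=\E_xf(X_\tau)$ be the return operator on $\Sigma$. We suppose that
\[
|K^m(x,A)-K^m(y,A)|\le\tfrac12
\quad\text{for all } x,y\in\Sigma \text{ and all measurable } A ,
\]
with an integer $m\ge1$. So $m$ is the number of cycles needed to forget the
amplitude. For a scalar oscillator $\Sigma$ is a point and the law of $\tau$ does
not depend on the starting point. In that case $m=1$ and $\eps=\CV$.

\medskip\noindent\textbf{Result 3.} \textit{There are absolute constants $c,C>0$
such that, if $m\eps\le c$, problem (\ref{eig}) has a solution with}
\begin{equation}
|\lambda-i\w+D|\le Cm\eps^3\w,\qquad
|Q-e^{i\Psi}|\le Cm\eps^2,\qquad
|\arg Q-\Psi|\le Cm^2\eps^3 .
\label{main3}
\end{equation}
\textit{The eigenfunction is unique up to a factor. The only eigenvalues
$\lambda'$ with $\re\lambda'\ge-\w/(25m)$ and $|\im\lambda'|\le3\w/2$ are $0$,
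$\lambda$ and $\bar\lambda$. For scalar oscillators, $\lambda$ and $\bar\lambda$
are the least damped of all nonzero eigenvalues. The power $\eps^3$ in the last
bound cannot be raised.}
\medskip

The constants depend neither on the dimension nor on the coefficients of the
oscillator. The proof applies Nagaev's perturbation method~\cite{Nagaev} to a
random return map (cf.~\cite{BB}). For renewal processes it reduces to the
characteristic equation used in~\cite{Pietras}. What makes it work here is that
return times to an isochron have no first-order dependence on the starting point,
and that their variance controls all their moments.

We choose time units with $\w=1$ and take $c$ as small as needed. All symbols
$O(\cdot)$ have absolute constants, and all norms are supremum norms.

\subsection{Fluctuations of passage times}

Put $\eta_a=\tau_a-a$ for $0<a\le2\pi$. We claim that, for $\eps\le1/36$,
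\begin{equation}
\Prob_x(|\eta_a|>r)\le5\,e^{-r/(36\eps)} .
\label{tail}
\end{equation}
Let $V=\sup_x\E_x[M]_\pi$, which is finite. We have
$\E_x[M]_\tau\le4\pi^2\eps^2$ by (\ref{tau}), and
$\Prob_x(\tau<\pi)\le4\eps^2$ by Chebyshev's inequality. The strong Markov
property at $\tau$ gives $V\le4\pi^2\eps^2+4\eps^2V$, so that
$V\le8\pi^2\eps^2$.

Khas'minskii's lemma~\cite{Khas} states that a continuous increasing additive
functional, whose mean at a given time is at most $V$ from every starting point,
has $k$-th moment at most $k!\,V^k$ at that time. With $s=1/(18\eps)$ we have
$2s^2V\le1/2$, and hence $\E_xe^{2s^2[M]_\pi}\le2$. By the Markov property,
$\E_xe^{2s^2[M]_{n\pi}}\le2^n$. For any stopping time $\sigma\le n\pi$, the
Cauchy--Schwarz inequality and the exponential supermartingale now give
\[
\E_xe^{\pm sM_\sigma}\le
\big(\E_xe^{\pm2sM_\sigma-2s^2[M]_\sigma}\big)^{1/2}
\big(\E_xe^{2s^2[M]_\sigma}\big)^{1/2}\le2^{n/2}.
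\]
If $\eta_a<-r$, then $M>r$ at the time $\min(\tau_a,2\pi)$. This has probability
at most $2e^{-sr}$. If $\eta_a>r$, then $M_{a+r}<-r$. Taking $n\le3+r/\pi$ and
using $s\ge2$, this has probability at most $3e^{-sr/2}$. This proves
(\ref{tail}).

It follows that $\E_x(|\eta_a|^ke^{3|\eta_a|})=O(\eps^k)$ for $0\le k\le3$.
Since $\E_x\eta_a=0$, we have for $|\lambda|\le3$
\begin{equation}
\E_x|e^{-\lambda\eta_a}-1|=O(\eps),\qquad
\E_xe^{-\lambda\eta_a}=1+\tfrac12\lambda^2v_a(x)+O(\eps^3),
\label{taylor}
\end{equation}
where $v_a(x)=\Var_x\tau_a=O(\eps^2)$. We write $\eta$ and $v$ when $a=2\pi$.

\subsection{Eigenvalue problem on an isochron}

The operator $K$ has a unique invariant law $\nu$. Let $\Pi f=f-\nu(f)$. On
functions with $\nu(f)=0$ we have $\|K^n\|\le2^{1-\lfloor n/m\rfloor}$. On these
functions, therefore, $G=(1-K)^{-1}$ is a real operator of norm at most $4m$.
Equation (\ref{CV}) gives $\nu(v)=4\pi D$.

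For $|\lambda|\le3$ define $K_\lambda f(x)=\E_x[e^{-\lambda\eta}f(X_\tau)]$ on
$\Sigma$, and put $W=K_\lambda-K$. By (\ref{taylor}), $\|W\|=O(\eps)$ and
$W1=\lambda^2v/2+O(\eps^3)$. For $q=1+w$ with $\nu(w)=0$, the equation
$K_\lambda q=\rho q$ is equivalent to
\begin{equation}
\rho=1+\nu\big(W(1+w)\big),\qquad w=G\big[\Pi W(1+w)-(\rho-1)w\big].
\label{fix}
\end{equation}
After substitution of $\rho$, the second equation is a fixed point problem for
$w$. The map sends the unit ball into itself and has Lipschitz constant
$O(m\eps)$ there. It thus has a unique fixed point in this ball, analytic in
$\lambda$. From $\|w\|=O(m\eps^2+m\eps\|w\|)$ we get $\|w\|=O(m\eps^2)$.
Inserting this in (\ref{fix}) gives $\rho=1+O(\eps^2)$ and, more precisely,
\begin{equation}
\rho(\lambda)=1+2\pi D\lambda^2+O(m\eps^3),\qquad
w=\tfrac12\lambda^2G\Pi v+O(m^2\eps^3).
\label{rhow}
\end{equation}

We now require $\rho(\lambda)=e^{2\pi\lambda}$, that is,
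\begin{equation}
\lambda=in+\frac1{2\pi}\ln\rho(\lambda),\qquad n\in\mathbb Z.
\label{char}
\end{equation}
By Cauchy's estimate, $\ln\rho$ has derivative $O(\eps^2)$ for $|\lambda|\le2$.
For each $n\in\{0,\pm1\}$, equation (\ref{char}) therefore has exactly one
solution in this disc. For $n=0$ it is $0$. Let $\lambda$ be the solution for
$n=1$, so that $\bar\lambda$ is the one for $n=-1$. Then $\lambda=i+O(\eps^2)$,
and (\ref{rhow}) gives
\begin{equation}
\lambda=i-D+O(m\eps^3),\qquad \im w=O(m^2\eps^3).
\label{lam}
\end{equation}
The second estimate holds because $G\Pi v$ is real and
$\im\lambda^2=O(\eps^2)$.

It remains to extend $q$ to the whole state space. Let $a=a(x)\in(0,2\pi]$ be
the distance from $\Psi(x)$ to the next multiple of $2\pi$, and set
\begin{equation}
Q(x)=\E_x\big[e^{-\lambda\tau_a}q(X_{\tau_a})\big].
\label{Q}
\end{equation}
By the strong Markov property and $K_\lambda q=e^{2\pi\lambda}q$, we may replace
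$\tau_a$ here by $\sigma_k=\tau_{a+2\pi k}$ for any integer $k\ge0$. The Markov
property at time $t$ then gives
\[
Q(x)=\E_x\big[e^{-\lambda t}Q(X_t);\,\sigma_k>t\big]
+\E_x\big[e^{-\lambda\sigma_k}q(X_{\sigma_k});\,\sigma_k\le t\big].
\]
The last term vanishes as $k\to\infty$, which proves (\ref{eig}). Finally,
$e^{-ia}=e^{i\Psi(x)}$ and (\ref{taylor}) give
\[
Q(x)\,e^{-i\Psi(x)}=e^{-(\lambda-i)a}
\Big[1+\tfrac12\lambda^2v_a(x)+\E_xw(X_{\tau_a})+O(m\eps^3)\Big].
\]
The right side is $1+O(m\eps^2)$. By (\ref{lam}), its imaginary part is
$O(m^2\eps^3)$. This proves (\ref{main3}).

\subsection{Selection of the mode}

Let $(\lambda',Q')$ solve (\ref{eig}) with $Q'\ne0$, $\re\lambda'\ge-1/(25m)$ and
$|\im\lambda'|\le3/2$. Boundedness of $Q'$ implies $\re\lambda'\le0$, so
$|\lambda'|\le2$. The strong Markov property gives
$Q'(x)=\E_x[e^{-\lambda'\sigma}Q'(X_\sigma)]$ for bounded stopping times
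$\sigma$, and (\ref{tail}) allows us to pass to $\sigma=\tau_a$. Thus $Q'$ is
determined through (\ref{Q}) by its restriction $q'\ne0$ to $\Sigma$. This
restriction satisfies $K_{\lambda'}q'=\rho'q'$ with $\rho'=e^{2\pi\lambda'}$.

Since $|\rho'|^m\ge e^{-2\pi/25}>3/4$, the series
$(\rho'-K)^{-1}=\sum_n\rho'^{-n-1}K^n$ has norm $O(m)$ on functions of zero mean.
The function $w'=\Pi q'$ obeys $(\rho'-K)w'=\Pi Wq'$, with $W$ taken at
$\lambda'$. Hence
\[
\|w'\|=O\big(m\eps^2|\nu(q')|+m\eps\|w'\|\big).
\]
For small $c$ this forces $\nu(q')\ne0$. After normalizing to $\nu(q')=1$ we have
$\|w'\|\le1$, so $w'$ is the fixed point of (\ref{fix}) and
$\rho'=\rho(\lambda')$. Thus $\lambda'$ solves (\ref{char}), necessarily with
$|n|\le1$. This proves both uniqueness statements. Note that $\lambda$ itself
lies in the region considered, since $\re\lambda=O(\eps^2)$.

For scalar oscillators we must also exclude less damped modes with
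$|\im\lambda'|>3/2$. In the variable $y=\int d\theta/g$, the backward operator is
$\partial_y^2+\beta\partial_y$ with $\beta=h/g$. The substitution
$Q'=f\exp(-\frac12\int\beta\,dy)$ leads to Hill's equation
\[
(\partial_y+\beta/2)(-\partial_y+\beta/2)f=-\lambda'f .
\]
Let $F(\lambda')$ be the trace of its monodromy matrix. A periodic $Q'$ exists
precisely when $F(\lambda')=2\cosh(\frac12\oint\beta\,dy)=F(0)$. The function $F$
is entire of order $1/2$~\cite{MW}. Its zeros correspond to the Floquet
multipliers $\pm i$, for which the operator on the left is self-adjoint and
nonnegative. The zeros are therefore negative numbers $-s_j$, and Hadamard's
theorem gives $F(\lambda')=F(0)\prod_j(1+\lambda'/s_j)$. Every eigenvalue thus
satisfies $\prod_j|1+\lambda'/s_j|=1$. If $\re\lambda'\ge\re\lambda$ and
$|\im\lambda'|>3/2$, then
\[
|s_j+\lambda'|^2-|s_j+\lambda|^2
=2s_j\re(\lambda'-\lambda)+|\lambda'|^2-|\lambda|^2>0
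\]
for all $j$. The product cannot equal one at both $\lambda$ and $\lambda'$, so no
such eigenvalue exists.

\subsection{Optimality of the third order}

Let $k$ be smooth, positive on $(0,1)$ and zero elsewhere. For small $\ell>0$
consider the It\^o equation
\[
d\psi=dt+\sqrt{2\ell}\;k(\psi/\ell)\,d\mathcal W_t,\qquad 0\le\psi<2\pi,
\]
extended periodically, where $\mathcal W$ is a Wiener process. Here $\Psi=\psi$
and $m=1$. By scaling, the cycle time is $2\pi-\ell+\ell\zeta$. The variable
$\zeta$ is the time in which $dy=dt+\sqrt2\,k(y)\,d\mathcal W_t$ passes from $0$
to $1$. It has mean one and does not depend on $\ell$, so $\eps$ is proportional
to $\ell$. The cycles are independent, and their length has exponential moments
and an absolutely continuous component, which gives (A1)~\cite{Asmussen}.

The passage times of $y$ through the levels in $[0,1]$ have independent
increments and a continuous mean. Hence $\zeta$ is infinitely
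divisible~\cite{Sato}. It is nonnegative and not constant, so its cumulants
$\kappa_2$ and $\kappa_3$ are moments of a nonzero L\'evy measure on
$(0,\infty)$, and are positive. Equation (\ref{char}) becomes
\[
2\pi(\lambda-i)=\tfrac12\kappa_2\ell^2\lambda^2
-\tfrac16\kappa_3\ell^3\lambda^3+O(\ell^4).
\]
With $\lambda=i+O(\ell^2)$ this gives
$2\pi(\im\lambda-1)=\kappa_3\ell^3/6+O(\ell^4)$. On the noiseless arc
$[\ell,2\pi]$ we have $Q\propto e^{\lambda\psi}$. Along this arc, $\arg Q-\Psi$
changes by $\kappa_3\ell^3/6+O(\ell^4)$. This completes the proof of Result~3.

\section{Stochastic phase resetting}
\label{sec:prc}

Let a kick of any size and direction move the oscillator from $x$ to $y$. By
(\ref{tau}), it advances the first passage through any isochron ahead of both
points by $[\Psi(y)-\Psi(x)]/\w$ on average. Thus $\Psi(y)-\Psi(x)$ is the exact
resetting curve for the timing of later cycles~\cite{SP10,SP13}.

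A uniformly distributed phase predicts $\varphi(y)-\varphi(x)$ instead. Its
largest error over all kicks is $\osc(\varphi-\Psi)$. If the law of $\Psi$ has no
atoms, Result~2 gives
\begin{equation}
\min_{\varphi\ \text{uniform}}\ \sup_{x,y}
\big|[\varphi(y)-\varphi(x)]-[\Psi(y)-\Psi(x)]\big|=2\pi\Delta\le2\pi\,\CV .
\end{equation}
The current phase is therefore the best uniformly distributed phase, and it fails
by at most a fraction $\CV$ of a cycle.

Resetting can also be read from the shift of the damped oscillation
$\E_xQ(X_t)$ of an ensemble. This shift is $\arg Q(y)-\arg Q(x)$. Under the
condition of Result~3, it differs from the shift in timing by at most
$2Cm^2\eps^3$. Moreover, (\ref{eig}) and (\ref{main3}) give
\begin{equation}
\big|\E_xe^{i\Psi_t}-e^{i\Psi(x)+\lambda t}\big|\le2Cm\eps^2
\quad\text{for all } x \text{ and all } t\ge0 .
\end{equation}
The first passage phase thus predicts the order parameter of a kicked ensemble at
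all later times.

These estimates do not rely on an underlying limit cycle. For example,
$\dot\theta=a+\cos n\theta+\sigma n^{-1/2}\xi$ with $0<a<1$ does not oscillate
without noise. Its cycle consists of $n$ independent stages, each a rescaled copy
of the cycle for $n=1$. Hence $\CV\propto n^{-1/2}$, and Result~3 applies for
large $n$.

\section{Conclusions}

The discrepancy between the current and the first passage description is the
derivative of the backlog. This identity gives all scalar models with the correct
frequency, density and passage times, and decides when one of them also has the
correct diffusion constant. For the first passage phase the total backlog equals
$D/\w$, which leads to the sharp bound $\Delta\le\CV$ in any dimension. The
asymptotic phase is much closer to the first passage phase. For every
sufficiently coherent scalar oscillator it exists and deviates by $O(\CV^3)$. In
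higher dimensions the corresponding bound is $O(m^2\eps^3)$.

Some questions remain open. We have not determined the constants in Result~3 or
its best dependence on $m$. In more than one dimension we have not excluded less
damped modes at frequencies above $3\w/2$. As in~\cite{CLT}, the state space must
not contain phaseless points. Finally, the scalar models match the stationary
statistics of the free oscillator. Their accuracy under sustained forcing or
coupling is not addressed here.

\end{document}
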